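# Order from disorder and spontaneous magnetization in finite-dimensional random-field quantum spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum $XY$ ferromagnet in a quenched unidirectional Gaussian field on lattices of dimension $d\ge2$, without a mean-field approximation. For nearest-neighbor interactions and any nonzero disorder strength, we prove long-range order transverse to the field when the spin is large and the temperature is low. In two dimensions this is a rigorous quantum instance of order from disorder, since the pure isotropic system does not magnetize. For arbitrary spin, including spin $1/2$, we treat lattices with a large but finite coordination number. These order at every temperature below the mean-field critical temperature, again for any disorder strength. As the coordination number grows, the transverse magnetization converges to its mean-field value and the parallel one vanishes. The proofs combine a sum-of-squares form of the Hamiltonian with a Peierls argument for quantum Gibbs states.

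## I. Introduction

How quenched disorder acts on a magnet depends on its symmetry. A random field that couples to the order parameter removes long-range order in low dimensions, in classical [1,2] as well as quantum [3] systems. A random field confined to one axis of an $XY$ magnet is expected to do the opposite and to order the spins along the other axis [4,5]. The effect is most striking in two dimensions, where the pure system has no magnetization at positive temperature [6].

For classical spins and weak disorder, this expectation is a theorem. Crawford proved it for Kac interactions [7] and for nearest neighbors in $d=3$ [8]. Crawford and Ruszel proved it for nearest neighbors in $d=2$ [9].

Less is known for quantum spins. There is numerical evidence in chains [10]. Bera, Rakshit, Lewenstein, Sen(De), Sen, and Wehr [11] analyzed the mean-field equations numerically and to second order in the disorder (see also [12]). They found a transverse and a parallel solution, and computed the shifts of the two critical temperatures. To our knowledge, ordering has not been proved for the isotropic quantum model on any finite-dimensional lattice.

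The available general methods do not appear to cover this problem. The large-spin theory of Ref. [13] needs reflection positivity, which the disorder destroys. The quantum Peierls argument of Ref. [14] treats weak perturbations of commuting Hamiltonians. The results of Ref. [15] without translation invariance concern antiferromagnets with nearly uniform couplings.

In this work, we prove transverse order for finite-range quantum models in every $d\ge2$ and at every disorder strength. We also show that the parallel solution of Ref. [11] does not describe equilibrium. As a by-product, classical nearest-neighbor ordering [8,9] is extended to all $d\ge2$ and to strong disorder. The strategy of defining coarse-grained contours and erasing them by a reflection and a local repair is taken from the classical works [7–9,16]. The new ingredients are a rigidity estimate around the exact disordered classical ground state and a quantum version of the repair.

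The paper is organized as follows. In Sec. II, we define the system, state the results, and prove a criterion for magnetization. In Sec. III, we verify the criterion for the nearest-neighbor model. In Sec. IV, we verify it for arbitrary spin up to the critical temperature. Section V contains the conclusions.

## II. Quantum XY model in a random field

### A. The system and the results

Let $\Lambda=\{1,\dots,M\}^d$ with $d\ge2$. Each site $i$ carries $N$ spins $\vec S_{ia}$ of magnitude $S$. Each spin feels its own field $h_{ia}$ along $y$. The fields are independent Gaussians with mean zero and variance $\epsilon^2>0$. Set

$$X_i=\frac1{NS}\sum_a S^x_{ia},\qquad Y_i=\frac1{NS}\sum_a S^y_{ia},\qquad Q_i=\frac1{NS}\sum_a h_{ia}S^y_{ia}.$$

The Hamiltonian is

$$H=-N\sum_{\langle ij\rangle}(X_iX_j+\kappa Y_iY_j)-N\sum_iQ_i. \tag{1}$$

Here $\kappa=(1-\gamma)/(1+\gamma)$, with anisotropy $0\le\gamma\le1$. We set the coupling of the $x$ components and $k_B$ to one.

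We write $\rho$ or $\langle\cdot\rangle$ for the Gibbs state at temperature $T$, and $\mathrm{Av}$ for the disorder average. The averages of $X_i$ and $Y_i$ over $\Lambda$ are $\bar X$ and $\bar Y$. The parameters $d,\epsilon,\gamma$ are arbitrary and fixed throughout.

For $N=1$, Eq. (1) is the nearest-neighbor model.

**Result 1.** *Let $N=1$. There are positive constants $m_0,T_0,S_0,M_0$ such that*

$$\mathrm{Av}\langle X_iX_j\rangle\ge m_0^2\quad\text{for all }i,j\in\Lambda \tag{2}$$

*whenever $S\ge S_0$, $0<T\le T_0$, and $M\ge M_0$. Moreover, $\limsup_{M\to\infty}\mathrm{Av}\langle\bar Y^2\rangle$ tends to zero as $S\to\infty$ and $T\to0$.*

No relation between $S$ and $T$ is required, so Eq. (2) extends to $T=0$.

For general $N$, each spin interacts with at most $2dN$ others. Let $\nu=2d$. For the next result we add to Eq. (1) the boundary term $-\frac N2\sum_i(\nu-z_i)(X_i^2+\kappa Y_i^2)$, where $z_i$ is the number of neighbors of $i$ in $\Lambda$. The transverse mean-field equation is

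$$1=\nu\,\mathrm{Av}\left[\frac{\mathcal B_S\big(\sqrt{\nu^2m^2+h^2}/T\big)}{\sqrt{\nu^2m^2+h^2}}\right], \tag{3}$$

where $\mathcal B_S$ is the Brillouin function and $\mathcal B_{1/2}=\tanh$. As shown in Sec. IV, it has a unique solution $m>0$ precisely when $T$ is below some $T_c>0$. We put $m=0$ for $T\ge T_c$.

**Result 2.** *For every $S\ge1/2$ and $T>0$,*

$$\lim_{N\to\infty}\limsup_{M\to\infty}\Big(\big|\mathrm{Av}\langle\bar X^2\rangle-m^2\big|+\mathrm{Av}\langle\bar Y^2\rangle\Big)=0. \tag{4}$$

The volume goes to infinity first. Hence, for each $T<T_c$, there is long-range order at every sufficiently large finite $N$.

### B. A criterion for spontaneous magnetization

Below, "the limit" means $S\to\infty$, $T\to0$ for Result 1, and $N\to\infty$ for Result 2. In both cases $NS\to\infty$ and $T/N\to0$.

For a state $\omega$, let $\omega_i$ be its restriction to site $i$, $\mathcal S(\omega)$ its entropy, and $\Phi(\omega)=\omega(H)-T\mathcal S(\omega)$ its free energy. A *flip* of a site is the rotation of its spins by $\pi$ about the $y$ axis. Distances are measured in the maximum norm. For an integer $L$, let $B_i$ be the set of sites of $\Lambda$ within distance $L$ of $i$.

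Suppose that for each large $L$ we have an integer $\Gamma=\Gamma(L)\ge L$ and a rule that declares $i$ *regular* or not according to the fields in $B_i$. We require four conditions, for all $M>L$.

**(C1) Irregular sites are rare.** Each site is irregular with probability at most $p_L$, where $\Gamma^kp_L\to0$ as $L\to\infty$ for every $k$.

**(C2) The free energy has nonnegative local parts.** If $\Lambda$ contains a regular site, there are numbers $x_i\in(0,1]$ and $y_i\in[-1,1]$, independent of $L$, and flip-invariant one-site operators $V_i$ such that

$$\frac HN=\text{const}+\sum_iV_i+\sum_{\langle ij\rangle}V_{ij},\qquad V_{ij}=\frac{x_ix_j}2\big[(u_i-u_j)^2+\kappa(v_i-v_j)^2\big], \tag{5}$$

where $u_i=X_i/x_i$ and $v_i=(Y_i-y_i)/x_i$. There are also constants $c_i$ such that, for all states,

$$f_i(\omega)=\omega(V_i)-\frac TN\mathcal S(\omega_i)+c_i\ge0.$$

To state the other two conditions, define

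$$e_\omega(R)=\sum_{i\in R}\Big[f_i(\omega)+\frac12\sum_{j\sim i}\omega(V_{ij})\Big],\qquad \lambda_i=\sum_{j\sim i}\frac{x_j}{x_i},\qquad D_i^\pm=(X_i\mp x_i)^2+(Y_i-y_i)^2.$$

The inequality $(a-b)^2\le2a^2+2b^2$ gives

$$V_{ij}\le\frac{x_j}{x_i}D_i^++\frac{x_i}{x_j}D_j^+. \tag{6}$$

**(C3) A product state is almost optimal.** There are one-site states $\omega_i^*$ with

$$f_i(\omega_i^*)+\lambda_i\,\omega_i^*(D_i^+)\le r_i.$$

Here the $r_i\ge0$ are identically distributed and depend only on the fields at $i$. For every $t>0$, $\mathrm{Av}\,e^{tr_i}\to1$ in the limit.

**(C4) Regular sites are rigid.** At a regular site, $x_i\ge1/\Gamma$, $\lambda_i\le\Gamma$, and for all states

$$\omega\Big((u_i^2-1)^2+v_i^2+\sum_{j\sim i}(u_i-u_j)^2\Big)\le\Gamma\,e_\omega(B_i). \tag{7}$$

**Criterion.** *Assume (C1)–(C4). For each $\delta>0$ there is $M_0$ such that, sufficiently far in the limit,*

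$$\mathrm{Av}\big|\langle X_iX_j\rangle-x_ix_j\big|\le\delta\quad\text{for all }M\ge M_0\text{ and }i,j\in\Lambda. \tag{8}$$

*Also, $\limsup_{M\to\infty}\mathrm{Av}\langle\bar Y^2\rangle\to0$ in the limit.*

If no site is regular, $x_i\in[0,1]$ may be chosen arbitrarily. The rest of this section proves the criterion.

### C. Free energy of a tilted state

The $X_i$ commute, so $\rho$ defines a joint probability distribution for them. Consider the event that $X_i\in I_i$ for all $i$ in a set $U$, where the $I_i\subset[-1,1]$ are nonempty. Projecting onto this event could cost too much energy, so we tilt the state instead. The estimate below is related to energy–entropy inequalities [17] and exponential localization [18]. Exponential tilts also appear in Ref. [15].

For $0<\alpha\le1$, put

$$\Delta_i=\mathrm{dist}(X_i,I_i),\qquad F=e^{-\alpha NS\sum_{i\in U}\Delta_i},\qquad p=\langle F^2\rangle,\qquad\omega=F\rho F/p.$$

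The probability of the event is at most $p$. With $\bar h_i=N^{-1}\sum_a|h_{ia}|$, we claim that

$$\sum_{i\in U}\omega(\Delta_i)\le\frac{\ln(1/p)}{2\alpha NS}, \tag{9}$$

$$\Phi(\omega)-\Phi(\rho)\le T\ln\frac1p+C_d\,\alpha N\sum_{i\in U}(1+\bar h_i). \tag{10}$$

Equation (9) is Jensen's inequality applied to $\omega(F^{-2})=1/p$.

For Eq. (10), let $\tilde\omega=\rho^{1/2}F^2\rho^{1/2}/p$. It has the same spectrum as $\omega$, hence the same entropy. Since $\tilde\omega\le\rho/p$ and the logarithm is operator monotone,

$$\Phi(\tilde\omega)-\Phi(\rho)=T\,\mathrm{Tr}\,\tilde\omega(\ln\tilde\omega-\ln\rho)\le T\ln(1/p).$$

Because $H$ commutes with $\rho$, we have $\tilde\omega(H)=\omega(FHF^{-1})$. It remains to bound $\|FHF^{-1}-H\|$.

The operator $S^y_{ia}/S$ is the sum of two parts, each of norm at most one, that change $X_i$ by $\pm1/(NS)$. The distance function is 1-Lipschitz. Conjugation by $F$ therefore multiplies each part by a function of $X_i$ with values in $[e^{-\alpha},e^\alpha]$. Thus $S^y_{ia}/S$ changes by at most $4\alpha$ in norm if $i\in U$, and is unchanged otherwise. The $X_i$ are unchanged. Summing over the terms of $H$ proves Eq. (10).

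### D. Contours

Fix a large $L$ and set

$$w=2L+1,\qquad\Theta=\Gamma^2w^d,\qquad n=\Theta^2,\qquad\ell=(n+1)w.$$

For $M\ge\ell$, divide $\{1,\dots,M\}$ into intervals with lengths between $\ell$ and $2\ell$. Their products are the *blocks*. Two blocks *touch* if their distance is one. An *enlarged block* includes all sites at distance one from the block.

Give site $i$ the label $\pm$ if $|u_i\mp1|\le1/L$, and the label $0$ otherwise. A block is *good* if all sites of its enlargement are regular. It is *ordered*, with sign $s=\pm1$, if it is good and all these sites have label $s$. Touching ordered blocks have the same sign. We put $s=1$ on the remaining blocks.

A *contour* $A$ is a connected component of the blocks that are not ordered. Let $|A|$ be its number of blocks. Let $U$ be the set of sites in blocks that belong to $A$ or touch it. Then $\ell^d|A|\le|U|\le(6\ell)^d|A|$.

*Signs around a contour.* We use a cycle-space argument as in Ref. [19]. Assign to a touching pair of blocks the product of their signs if at least one lies in $A$, and $1$ otherwise.

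Around any triangle of mutually touching blocks, these numbers multiply to one. Indeed, if the triangle meets $A$, its vertices outside $A$ are ordered and have equal signs, so all three numbers are products of signs.

Triangles generate all cycles of the graph of blocks. The assigned numbers therefore have the form $\tau_A(z)\tau_A(z')$ for a function $\tau_A=\pm1$ on blocks. We normalize it to equal $1$ on $A$. It equals $s$ on the blocks touching $A$, and it is constant on each component of the complement of $A$.

The function $s\prod_A\tau_A$ does not change between touching blocks, so it is constant. Consequently, two ordered blocks of opposite signs are separated by a single contour.

Now fix sites $i_0,j_0$. Let $\mathcal A$ be the family of connected sets $A$ of blocks that come within $|A|$ block steps of $i_0$ or $j_0$. It has at most $C_d^{\,k}$ members with $k$ blocks.

Any contour that contains or separates these sites belongs to $\mathcal A$. This is trivial if $|A|$ is at least the number of blocks along a side of $\Lambda$. Otherwise the smallest box of blocks containing $A$ has a connected complement, because $d\ge2$, and so this box contains one of the two sites.

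Hence, if no contour belongs to $\mathcal A$, the two sites have the same nonzero label, and

$$|X_{i_0}X_{j_0}-x_{i_0}x_{j_0}|\le3/L. \tag{11}$$

*Typical fields.* Let $C_\epsilon=1+\ln\mathrm{Av}\,e^{|h|}$. Call the fields *typical* if, for every $A\in\mathcal A$, at least half of the blocks of $A$ are good, and

$$\sum_{i\in U}\bar h_i\le C_\epsilon|U|,\qquad\sum_{i\in U}r_i\le\alpha|U|. \tag{12}$$

A block fails to be good with probability at most $q=(2\ell+2)^dp_L$. This tends to zero by (C1), since $\ell$ is bounded by a power of $\Gamma$. Blocks that do not touch are independent. Any set of blocks has a pairwise nontouching subset containing a fraction $2^{-d}$ of them. The first requirement thus fails for a given $A$ with probability at most $2^{|A|}q^{|A|/2^{d+1}}$.

By the exponential Markov inequality, each bound in Eq. (12) fails with probability at most $e^{-|U|}$. For the second bound, we go far enough in the limit that $\mathrm{Av}\,e^{2r_i/\alpha}\le e$.

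Summing over $\mathcal A$, the probability of atypical fields has a bound that tends to zero as $L\to\infty$. The bound does not depend on $\alpha,M,i_0,j_0$.

### E. The Peierls estimate

We choose $L$ large, then $\alpha$ small, and then go far in the limit. Fix typical fields, a set $A\in\mathcal A$, and labels on $U$ that occur in some configuration having $A$ as a contour. We show that these labels have probability at most $e^{-2|U|}$.

Let $\omega$ and $p$ be as in Sec. II C, with $I_i$ the set of values having the prescribed label. Suppose that $p>e^{-2|U|}$. Far in the limit, Eqs. (9), (10), and (12) give

$$\sum_{i\in U}\omega(\Delta_i)=O(\alpha|A|),\qquad\frac{\Phi(\omega)-\Phi(\rho)}N=O(\alpha|A|). \tag{13}$$

Here and below the implied constants depend only on $d,\epsilon,L$. Let $R(t)$ be the set of sites within distance $t$ of the blocks of $A$, and put $E_k=e_\omega(R(kw))$. The sequence $E_k$ is nondecreasing.

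*The contour stores free energy.* A good block of $A$ is not ordered. Its enlargement therefore contains a site $i$ with label $0$, or neighbors $i,j$ with opposite labels. The functions involved are Lipschitz in $X_i$ and $X_j$, so in the two cases

$$(u_i^2-1)^2\ge L^{-2}-O(\Delta_i)\qquad\text{or}\qquad(u_i-u_j)^2\ge1-O(\Delta_i+\Delta_j).$$

Apply Eq. (7) at one such $i$ for each good block. The boxes $B_i$ lie in $R(w)$ and cover each site at most $3^d$ times. For small $\alpha$, Eq. (13) gives

$$E_1\ge a|A|,\qquad a=\frac1{4\cdot3^dL^2\Gamma}. \tag{14}$$

*Erasing the contour.* For $1\le k\le n$, let $R=R(kw+L)\subset U$. Let $\partial R$ be the set of sites outside $R$ with a neighbor in $R$. These sites lie in ordered blocks touching $A$, so they are regular and have label $\tau_A$.

Construct a state $\omega'$ from $\omega$ in three steps. Trace out $R$, flip the remaining sites where $\tau_A=-1$, and put $\bigotimes_{i\in R}\omega_i^*$ on $R$.

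The terms of Eq. (5) that do not meet $R$ keep their expectations, since neighbors outside $R$ are flipped together. Subadditivity gives

$$\mathcal S(\omega)-\mathcal S(\omega')\le\sum_{i\in R}\big[\mathcal S(\omega_i)-\mathcal S(\omega_i^*)\big].$$

We bound $\omega'(V_{ij})$ on the edges meeting $R$ by Eq. (6) and use (C3). The result is

$$\frac{\Phi(\omega)-\Phi(\omega')}N\ge E_k-\sum_{i\in R}r_i-\sum_{j\in\partial R}\lambda_j\,\omega(D_j^{\tau_A}).$$

The Gibbs state minimizes $\Phi$. Hence, by Eqs. (12) and (13),

$$E_k\le\Gamma\sum_{j\in\partial R}\omega(D_j^{\tau_A})+O(\alpha|A|). \tag{15}$$

*The cost of the cut.* On the set with label $\tau=\pm1$ we have $|u_j+\tau|\ge1$. Therefore

$$D_j^\tau\le(u_j^2-1)^2+v_j^2+O(\Delta_j).$$

For $j\in\partial R$, the boxes $B_j$ lie in $R((k+1)w)\setminus R(kw)$ and cover each site at most $w^d$ times. Equations (7) and (15) yield

$$E_k\le\Theta\,(E_{k+1}-E_k)+O(\alpha|A|).$$

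This is an inequality of hole-filling type [20]. Choose $\alpha$ so small that the error terms here and in Eq. (15) are at most $a|A|/2$. By Eq. (14), we then have $E_{k+1}\ge[1+1/(2\Theta)]E_k$.

On the other hand, $D_j^\pm\le8$, so Eq. (15) gives $E_n\le9\Gamma|U|$. Combining the two bounds,

$$a\Big(1+\frac1{2\Theta}\Big)^{\Theta^2-1}\le9\Gamma(6\ell)^d.$$

The power on the left grows exponentially in $\Theta$, while $1/a$ and the right side are polynomially bounded. For large $L$ this is a contradiction, and so $p\le e^{-2|U|}$.

There are at most $3^{|U|}$ labelings. For typical fields, the probability that some contour belongs to $\mathcal A$ is thus at most

$$\sum_{k\ge1}C_d^{\,k}\,(3e^{-2})^{\ell^dk},$$

which tends to zero as $L\to\infty$. Together with Eq. (11), this proves Eq. (8) with $M_0=\ell$.

### F. The parallel magnetization

Let $\rho_\mu$ be the Gibbs state of $H-\mu N\sum_iY_i$, with $|\mu|\le\mu_0$. Compare it with $\bigotimes_i\omega_i^*$ in the variational principle. Subadditivity, Eq. (6), and (C3) give

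$$e_{\rho_\mu}(\Lambda)\le\sum_ir_i+2\mu_0|\Lambda|. \tag{16}$$

Let $\bar y$ and $\bar r$ be spatial averages, and let $\phi$ be the fraction of irregular sites. By Eq. (7),

$$\rho_\mu\big((\bar Y-\bar y)^2\big)\le\zeta^2,\qquad\zeta^2=\Gamma w^d(\bar r+2\mu_0)+4\phi.$$

If no site is regular, this holds trivially with $\bar y=0$. Setting $I=\int_{-\mu_0}^{\mu_0}\rho_\mu(\bar Y)\,d\mu$, we obtain

$$\langle\bar Y^2\rangle^{1/2}\le\zeta+|\bar y|\le2\zeta+\frac{|I|}{2\mu_0}.$$

The quantity $I$ is the difference of the free energies per spin at $-\mu_0$ and $\mu_0$. A rotation by $\pi$ about the $x$ axis shows that it is odd in the fields, so $\mathrm{Av}\,I=0$. Its derivative with respect to each field is at most $2/(N|\Lambda|)$ in modulus. The Gaussian Poincaré inequality gives $\mathrm{Av}\,I^2\le4\epsilon^2/(N|\Lambda|)$.

We now take, in order, $M\to\infty$, the limit, $\mu_0\to0$, and $L\to\infty$. This completes the proof of the criterion.

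## III. Order from disorder: the nearest-neighbor model

We set $N=1$ and $Z_i=S_i^z/S$, so that $X_i^2+Y_i^2+Z_i^2=1+1/S$.

### A. The Hamiltonian as a sum of squares

Let the planar unit vectors $\vec\sigma_i=(x_i,y_i)$ minimize the classical energy

$$-\sum_{\langle ij\rangle}(x_ix_j+\kappa y_iy_j)-\sum_ih_iy_i.$$

Replacing every $x_i$ by $|x_i|$ does not raise the energy, so we choose, measurably, a minimizer with all $x_i\ge0$. Each vector points along its local field:

$$\Big(\sum_{j\sim i}x_j,\ \kappa\sum_{j\sim i}y_j+h_i\Big)=\lambda_i\vec\sigma_i,\qquad0\le\lambda_i\le2d+|h_i|. \tag{17}$$

In particular, neighbors satisfy

$$x_j\le(2d+|h_i|)\,x_i. \tag{18}$$

If one $x_i$ is positive, then all are, and $\lambda_i$ agrees with the definition in Sec. II B. We assume this for now and establish it in the next subsection.

Put $\xi_i=X_i-x_i$ and $\eta_i=Y_i-y_i$. By Eq. (17),

$$H=\text{const}-\sum_i\lambda_i(x_i\xi_i+y_i\eta_i)-\sum_{\langle ij\rangle}(\xi_i\xi_j+\kappa\eta_i\eta_j).$$

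The fixed length of the spin gives

$$-2(x_i\xi_i+y_i\eta_i)=\xi_i^2+\eta_i^2+Z_i^2-1/S.$$

Expanding the squares shows that

$$\frac12\sum_i\lambda_i\xi_i^2-\sum_{\langle ij\rangle}\xi_i\xi_j=\frac12\sum_{\langle ij\rangle}x_ix_j\Big(\frac{\xi_i}{x_i}-\frac{\xi_j}{x_j}\Big)^2,$$

and likewise for $\eta$. This is the usual ground-state transform. Similar multiplier identities certify optimality in synchronization problems [21]. We obtain Eq. (5) exactly, with

$$V_i=\frac{\lambda_i}2\big[Z_i^2+(1-\kappa)\eta_i^2\big]\ge0. \tag{19}$$

Choosing $c_i=T\ln(2S+1)+1/S$ gives $f_i(\omega)\ge\omega(V_i)+1/S$, and (C2) holds.

For $T\le1$, let $\omega_i^*$ be the uniform mixture of the eigenstates of $\vec\sigma_i\cdot\vec S_i$ with eigenvalue at least $(1-T)S$. There are at least $TS$ of them, and $\omega_i^*(D_i^++Z_i^2)\le2T+1/S$. Thus (C3) holds with

$$r_i=2(2d+|h_i|)(2T+1/S)+T\ln(4/T)+1/S.$$

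The random field has disappeared from Eq. (5). It survives in the length constraint, which reads

$$u_i^2+v_i^2+2t_iv_i-1=\frac{1/S-Z_i^2}{x_i^2},\qquad t_i=\frac{y_i}{x_i}. \tag{20}$$

For a planar classical spin the right side is zero, and $(u_i,v_i)$ lies on a circle through $(\pm1,0)$. Circles with different $t_i$ meet only at these two points. Since Eq. (5) favors equal values of $(u,v)$ at neighboring sites, any variation of $t_i$ leaves just two optimal configurations. We now make this quantitative.

### B. A local pattern that tilts the spins

A *seed* consists of two neighboring sites, called $1$ and $2$, together with their other $4d-2$ neighbors $k$, such that

$$h_k\ge2^{10}d^2,\qquad\big|h_1+(2d-1)\kappa-\tfrac12\big|\le2^{-7},\qquad\big|h_2+(2d-1)\kappa+\tfrac12\big|\le2^{-7}.$$

A seed occurs at a given position with some probability $\pi_0>0$. We claim that, whatever the other fields,

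$$x_1x_2\ge\frac1{16},\qquad t_1-t_2\ge\frac18. \tag{21}$$

By Eq. (17), $|\vec\sigma_k-(0,1)|\le4d/h_k\le1/(256d)$. The pair $(\vec\sigma_1,\vec\sigma_2)$ therefore maximizes $P+\vec g_1\cdot\vec\sigma_1+\vec g_2\cdot\vec\sigma_2$ for some vectors with $|\vec g_1|,|\vec g_2|\le1/64$, where

$$P=x_1x_2+\kappa y_1y_2+\tfrac12(y_1-y_2).$$

The trial choice $y_1=-y_2=1/4$, $x_1=x_2=\sqrt{15}/4$ gives $P\ge9/8$. At the maximizer, therefore, $P\ge9/8-4/64=17/16$.

Checking the corners of $[-1,1]^2$ shows that $\kappa y_1y_2+\frac12(y_1-y_2)\le1$. Hence $x_1x_2\ge1/16$. Also $x_1x_2+\kappa y_1y_2\le1$, so $y_1-y_2\ge1/8$. The function $y/\sqrt{1-y^2}$ has slope at least one, which proves Eq. (21).

### C. Rigidity and long-range order

Call $i$ regular if $B_i$ contains a seed and $|h_j|\le L$ throughout $B_i$. The box has room for at least $\lfloor L/4\rfloor^d$ disjoint seeds. Since $d\ge2$, the probability of being irregular is at most

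$$(1-\pi_0)^{\lfloor L/4\rfloor^d}+2w^de^{-L^2/2\epsilon^2}\le e^{-cL^2} \tag{22}$$

for large $L$. A regular site guarantees that all $x_j$ are positive.

Fix a regular $i$. Write $A\lesssim B$ for $A\le L^{CL}B$, with $C$ depending only on $d$. Equations (18) and (21) give $x_j\ge\frac1{16}(2d+L)^{-2dL}$ on $B_i$. Hence $1/x_j$, $\lambda_j$, $1/\lambda_j$, $|t_j|$, $\|u_j\|$, and $\|v_j\|$ are all $\lesssim1$ there.

For a state $\omega$, let $\|O\|_\omega=\omega(O^\dagger O)^{1/2}$ and $E=e_\omega(B_i)^{1/2}$. This seminorm satisfies $\|O'O\|_\omega\le\|O'\|\,\|O\|_\omega$. Summing along paths in $B_i$, we find for all $j,k\in B_i$ that

$$\|u_j-u_k\|_\omega+\|v_j-v_k\|_\omega+\|Z_j\|_\omega+1/S\lesssim E. \tag{23}$$

The bound on the $v$ differences comes from Eq. (5) if $\kappa\ge1/2$, and from Eq. (19) otherwise.

Subtracting Eq. (20) at the two central sites of the seed gives

$$2(t_1-t_2)v_1=-(u_1+u_2)(u_1-u_2)-(v_1+v_2+2t_2)(v_1-v_2)+\frac{1/S-Z_1^2}{x_1^2}-\frac{1/S-Z_2^2}{x_2^2}.$$

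By Eqs. (21) and (23), $\|v_1\|_\omega\lesssim E$, and then $\|v_i\|_\omega\lesssim E$. Equation (20) at site $i$ now gives $\|u_i^2-1\|_\omega\lesssim E$. This proves (C4) with $\Gamma=L^{CL}$ for a suitable integer $C$. Equation (22) then gives (C1).

Finally, fix $L_0$ with $p_{L_0}\le1/4$. Any two sites are both regular at this scale with probability at least $1/2$, so

$$\mathrm{Av}[x_ix_j]\ge\tfrac12\,\Gamma(L_0)^{-2}.$$

The criterion yields Result 1 with $m_0=1/[2\Gamma(L_0)]$. Equation (8) also identifies the limiting correlations as those of the classical ground state.

For $d=2$, $\gamma=0$, and $T>0$, the pure system has $\langle\bar X^2\rangle\to0$ at every $S$ [6]. The order in Eq. (2) is thus created by the disorder.

The proof also covers classical planar rotors. States are then probability densities, with entropy measured relative to the uniform distribution. The function $F$ commutes with $H$, and $NS$ in its definition is replaced by an arbitrarily large number. One sets $Z_i=0$, $1/S=0$, and $c_i=0$, and takes $\omega_i^*$ uniform on an arc of half-width $T$ about $\vec\sigma_i$. Equation (2) follows at low temperature for all $d\ge2$ and $\epsilon>0$.

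## IV. Generalization to arbitrary spins and the critical temperature

We now fix $S$ and $T$ and let $N$ be large. With the boundary term of Sec. II A,

$$\frac HN=\sum_iV_i+\frac12\sum_{\langle ij\rangle}\big[(X_i-X_j)^2+\kappa(Y_i-Y_j)^2\big],\qquad V_i=-\frac\nu2(X_i^2+\kappa Y_i^2)-Q_i. \tag{24}$$

When $m>0$, this is Eq. (5) with $x_i=m$ and $y_i=0$.

### A. The mean-field potential at arbitrary disorder

Define

$$G(q)=T\ln\mathrm{Tr}\,e^{\sqrt q\,S^y/(ST)}=T\ln\frac{\sinh[(2S+1)\sqrt q/(2ST)]}{\sinh[\sqrt q/(2ST)]}.$$

The product formula for $\sinh$ gives $G(q)=\text{const}+T\sum_k\ln(1+q/q_k)$ with all $q_k>0$. Hence $G''<0$ on $[0,\infty)$.

Equation (3) reads $1=2\nu\,\mathrm{Av}\,G'(\nu^2m^2+h^2)$. Its right side decreases strictly in $m$ and is below one at $m=1$. At $m=0$ it decreases strictly in $T$, from infinity to zero, because $\mathrm{Av}|h|^{-1}=\infty$. The same logarithmic divergence is familiar from disordered superconductors [22]. A unique positive solution therefore exists exactly for $T<T_c$, where

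$$1=\nu\,\mathrm{Av}\left[\frac{\mathcal B_S(|h|/T_c)}{|h|}\right]. \tag{25}$$

In particular, $T_c>0$ for every $\epsilon$. For $S=1/2$, expansion gives $1/T_c=1/\nu+\epsilon^2/(3\nu^3)+O(\epsilon^4)$. This is the transverse formula of Ref. [11], with $J(1+\gamma)=\nu$.

For $\vec b\in\mathbb R^2$, let

$$W(\vec b)=\frac{|\vec b|^2}{2\nu}-\mathrm{Av}\,G(q),\qquad q=b_x^2+(b_y+h)^2.$$

Let $W_*$ and $q_*$ be the values at $\vec b=(\nu m,0)$. Then $q-q_*=|\vec b|^2-\nu^2m^2+2hb_y$, and $\mathrm{Av}[hG'(q_*)]=0$ by symmetry. It follows that

$$W(\vec b)-W_*\ge\mathrm{Av}\big[G(q_*)+G'(q_*)(q-q_*)-G(q)\big].$$

For $T<T_c$ this is an equality, by Eq. (3). For $T\ge T_c$ it follows from $2\nu\,\mathrm{Av}\,G'(h^2)\le1$.

The bracket is nonnegative by concavity. For $|h|\le1$ and $|\vec b|\le3\nu$, it is at least a positive constant times $(q-q_*)^2$. The cross term in this square averages to zero over $|h|\le1$. Thus $W-W_*$ controls both $(|\vec b|^2-\nu^2m^2)^2$ and $b_y^2$, and for some $c>0$,

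$$W(\vec b)\ge W_*+c\big[(b_x^2/\nu^2-m^2)^2+b_y^2/\nu^2\big]\qquad(|\vec b|\le3\nu). \tag{26}$$

### B. From the potential to the quantum spins

We drop the site index and regard the fields at a site as the first $N$ terms of an infinite sequence. We show that, uniformly over one-site states,

$$\omega(V)-\frac TN\mathcal S(\omega)\ge W_*+c\,\omega\big((X^2-m^2)^2+Y^2\big)-r', \tag{27}$$

where $r'\to0$ almost surely. This is a form of the quantum mean-field variational principle [23]. We give a direct proof by measuring $X$ and $Y$ approximately.

Take a smooth real $\chi$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\chi(x-k)^2=1$. For fixed $0<\theta\le1$, set

$$K_{kl}=\chi(Y/\theta-l)\,\chi(X/\theta-k),\qquad p_{kl}\,\omega_{kl}=K_{kl}\,\omega K_{kl}^\dagger,\qquad\vec b_{kl}=\nu\theta\,(k,l),$$

with $\omega_{kl}$ normalized. Then $\sum K_{kl}^\dagger K_{kl}=1$. Only $O(\theta^{-2})$ outcomes occur, and all have $|\vec b_{kl}|\le3\nu$.

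The commutators among $X,Y,Q$ have norm at most $(1+\bar h)/(NS)$. By the Fourier representation of $\chi$, the commutators of these operators with the factors of $K_{kl}$ also tend to zero. Up to $o(1)$, the measurement therefore preserves the expectations of $Q$ and of fixed polynomials in $X$ or $Y$. The support of $\chi$ gives in addition

$$\sum p_{kl}\,\omega_{kl}\big((X-k\theta)^2+(Y-l\theta)^2\big)\le2\theta^2+o(1).$$

In averages over outcomes, we may thus replace $(X,Y)$ by $\vec b_{kl}/\nu$, with error $O(\theta)+o(1)$.

Recording the outcome is an isometry followed by a dephasing, which cannot lower the entropy. Hence

$$\mathcal S(\omega)\le\sum p_{kl}\,\mathcal S(\omega_{kl})+\ln(C/\theta^2).$$

The variational principle for independent spins states that, for any $\vec b$,

$$-\omega_{kl}(Q)-\frac TN\mathcal S(\omega_{kl})\ge\omega_{kl}(b_xX+b_yY)-\frac1N\sum_aG\big(b_x^2+(b_y+h_a)^2\big).$$

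The last average is 1-Lipschitz in $\vec b$. By the law of large numbers, it converges almost surely to $\mathrm{Av}\,G(q)$, uniformly for $|\vec b|\le3\nu$.

Take $\vec b=\vec b_{kl}$, average over outcomes, and use $\kappa\le1$. This gives

$$\omega(V)-\frac TN\mathcal S(\omega)\ge\sum p_{kl}\,W(\vec b_{kl})-O(\theta)-o(1).$$

Insert Eq. (26) and replace $\vec b_{kl}/\nu$ by $(X,Y)$ again. Letting $N\to\infty$ and then $\theta\to0$ proves Eq. (27). We take $r'$ to be the smallest nonnegative number for which it holds.

### C. Magnetization below and above the critical temperature

Set $c_i=r_i'-W_*$. By Eq. (27),

$$f_i(\omega)\ge c\,\omega\big((X_i^2-m^2)^2+Y_i^2\big). \tag{28}$$

Let $\omega_i^*$ be the product Gibbs state of the normalized spins $\vec S_{ia}/S$ in the fields $(\nu m,h_{ia})$. In this state $X_i$ and $Y_i$ have variances at most $1/N$. Their means converge almost surely to

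$$2\nu m\,\mathrm{Av}\,G'(q_*)=m\qquad\text{and}\qquad2\,\mathrm{Av}[hG'(q_*)]=0.$$

This state attains equality in the variational principle for independent spins. Hence $\omega_i^*(V_i)-T\mathcal S(\omega_i^*)/N\to W_*$, and

$$r_i=f_i(\omega_i^*)+\nu\,\omega_i^*(D_i^+)\to0\quad\text{almost surely}.$$

Norm bounds give $r_i\le C(1+\bar h_i)$. Jensen's inequality gives $\mathrm{Av}\,e^{t\bar h_i}\le\mathrm{Av}\,e^{t|h|}<\infty$ for every $t$. By uniform integrability, $\mathrm{Av}\,e^{tr_i}\to1$.

For $T<T_c$, declare every site regular and take $\Gamma=L$. Conditions (C1)–(C3) now hold, since $\lambda_i=z_i\le\nu$. Condition (C4) follows for large $L$ from Eqs. (24) and (28). The criterion gives Eq. (4).

For $T\ge T_c$ we have $m=0$, and the edge terms of Eq. (24) are still bounded by $D_i^++D_j^+$. The comparison leading to Eq. (16) gives $\sum_if_i(\rho)\le\sum_ir_i$. By Eq. (28), the spatial average of $\mathrm{Av}\langle X_i^4+Y_i^2\rangle$ tends to zero. This completes the proof of Result 2.

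## V. Conclusions

We have proved that finite-range quantum $XY$ magnets in a unidirectional Gaussian field order transversely in every dimension $d\ge2$ and at every disorder strength. With nearest-neighbor interactions, this holds for large spin at all sufficiently low temperatures. With a large finite coordination number, it holds for any spin at any temperature below the value fixed by Eq. (25). As the coordination number grows, the transverse solution of Ref. [11] becomes exact, to all orders in the disorder, while the parallel solution is not realized.

The thresholds on $S$, $T$, and $N$ depend on the disorder and are far from optimal. In particular, Result 1 relies on rare field patterns. For weak disorder and classical spins, Refs. [8,9] give much better bounds on the temperature and the magnetization. The parallel magnetization has been shown to vanish only in the stated limits. The isotropic nearest-neighbor model at spin $1/2$ remains open, because there the product states used to erase a contour are not accurate enough.
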